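\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Monotonic renormalization of the vacuum angle and exact two-parameter scaling\\
for a continuously measured particle on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Measuring the position of a particle on a ring with finite accuracy renormalizes the flux $\theta$ through the ring. This flow was known in the adiabatic approximation at zero temperature, for very strong and very weak measurement. We treat it at all couplings. For every temperature and every speed of uniform rotation of the measured trajectory, we prove that the phase per revolution decreases strictly from $\theta$ to zero as the accuracy is reduced ($0<\theta<\pi$). The proof uses a Loewner equation for the energy levels and a Lee--Yang theorem for $\theta$. At zero temperature we prove that two-parameter scaling of the quantum Hall type is exact: the renormalized angle and coupling obey closed equations, whose trajectories never cross and fill the region above an explicit arc. An arbitrarily small deformation of the Gaussian measurement can destroy this scaling.
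\end{abstract}

\maketitle

A topological term does not enter the classical equations of motion, yet its coefficient, the vacuum angle $\theta$, can depend on scale once instantons are integrated out \cite{KM,LLP}. For the quantum Hall effect (QHE) this idea takes the form of two-parameter scaling \cite{Khm,LLP}. The renormalized angle and one more coupling are assumed to obey closed renormalization group (RG) equations, which drive the angle to zero (mod $2\pi$) unless it equals $\pi$. A similar flow continues to be proposed as a solution of the strong CP problem \cite{NS,GT}. Such flow diagrams are usually drawn by joining a weak coupling calculation to a strong coupling one.

A particle on a ring is the natural place to test this picture. Apenko \cite{A1,A2} constructed RG transformations for it, and in Ref.~\cite{A2} the scale is set by the strength $\lambda$ of a continuous position measurement. He expressed the renormalized angle $\theta'$, which is a Berry phase, and the renormalized mass $m'$ through the ground state energy, and evaluated them at large and small $\lambda$. The region in between was covered numerically, with a $\delta$ function in place of the actual potential. The treatment assumes zero temperature and adiabatic motion, and the latter assumption fails near $\theta=\pi$ at small $\lambda$.

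Later, Burmistrov and Pruisken \cite{BP} obtained a QHE-like diagram for the ring with friction from expansions at weak and strong coupling. Semenov \cite{Sem} traced the quantization of its end points to the conservation of angular momentum. The ring has also been studied with truncated functional RG equations \cite{FST,GPY}. The closest exact statement about intermediate couplings seems to be the bound of Geller and Vignale \cite{GV}: a periodic potential cannot raise the group velocity above its free value. It gives $\theta'\ge0$ for $0<\theta<\pi$, but does not compare two nonzero values of $\lambda$. As far as we know, it has not been shown that the flow is monotonic, or that it closes on two parameters.

Here we prove both properties for the RG transformation of Ref.~\cite{A2}. Monotonicity turns out to need neither zero temperature nor slow motion. Closure depends on the form of the measurement, although the qualitative features of the diagram were expected in Ref.~\cite{A2} not to do so.

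Let $\phi$ be the position of a particle of mass $m$ on a unit ring, and let $\phi_0(\tau)$ be the outcome of a Gaussian measurement of the vector $(\cos\phi,\sin\phi)$ in Euclidean time. Up to a positive constant, the amplitude of this outcome at inverse temperature $\beta$ is \cite{A2}
\begin{equation}\label{U}
U[\phi_0]=\int D\phi\,\exp\Big\{-\int_0^\beta d\tau\Big[\frac m2\dot\phi^2-i\frac{\theta}{2\pi}\dot\phi-\lambda\cos(\phi-\phi_0)\Big]\Big\},
\end{equation}
where the integral runs over closed paths with all winding numbers. The infrared limit is $\lambda\to0$. We use the dimensionless quantities
\begin{equation}\label{h}
a=\frac{\theta}{2\pi},\qquad \mu=2m\lambda,\qquad t=\frac{\beta}{2m},\qquad h=(p-a)^2-\mu\cos x ,
\end{equation}
where $p=-i\partial_x$ acts on $2\pi$-periodic functions. The eigenvalues of $h$ are $e_0,e_1,\dots$, and we write $e=e_0=2mE_0$. Subscripts $a$ and $\mu$ denote derivatives. The adiabatic couplings $\theta'$, $m'$ and $g'=(m'\lambda)^{-1/2}$ of Ref.~\cite{A2} are then given by
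\begin{equation}\label{ad}
\nu\equiv\frac{\theta'}{2\pi}=a-\frac{e_a}{2}=\langle p\rangle,\qquad
\chi\equiv\frac{m'}{m}=\nu_a,\qquad
y\equiv\frac1{g'^2}=\frac{\mu\chi}{2}.
\end{equation}

To define the angle without any approximation, take the uniform rotation $\phi_0=\omega\tau$ with $\omega=2\pi k/\beta$, $k=1,2,\dots$, and write
\begin{equation}
U=|U|\exp(ik\Theta),
\end{equation}
with $\Theta$ continuous in $\theta$ and equal to zero at $\theta=0$. Thus $\Theta$ is the flux that the measured trajectory sees in one revolution. We shall check that it tends to $\theta'$ when first $\beta\to\infty$ and then $\omega\to0$. Our results are the following.

\medskip
(A) {\em For all $m,\lambda,\beta>0$ and all $k$, the amplitude $U$ does not vanish when $|\theta|<\pi$. For $0<\theta<\pi$,}
\begin{equation}\label{A}
\frac{\partial\Theta}{\partial\lambda}>0,\qquad
\lim_{\lambda\to0}\Theta=0,\qquad
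\lim_{\lambda\to\infty}\Theta=\theta .
\end{equation}

(B) {\em The map $(a,\mu)\mapsto(\nu,y)$ is an analytic diffeomorphism of the half-plane $\mu>0$ onto the region
\begin{equation}\label{arc}
y>4\,[\nu(1-\nu)]^{3/2},\qquad 0\le\nu\le1,
\end{equation}
continued periodically in $\nu$. Hence the flow at fixed $m$ and $\theta$ obeys closed equations
\begin{equation}\label{RG}
\frac{d\nu}{d\ln\lambda}=B_\nu(\nu,y),\qquad \frac{dy}{d\ln\lambda}=B_y(\nu,y)
\end{equation}
with analytic right-hand sides. Throughout the region $B_y>0$, and $B_\nu$ has the sign of $\sin\theta'$. As $\lambda\to0$, the trajectories with $|\theta|<\pi$ end at $\theta'=1/g'=0$, and those with $\theta=\pi$ end at $\theta'=\pi$, $g'=\sqrt2$.}
\medskip

We need some standard facts about Hill's equation \cite{MW}. Let $D(E)$ be half the trace of the monodromy matrix of $-\partial_x^2\psi-\mu\cos x\,\psi=E\psi$. It is entire in $E$ and $\mu$, has order $1/2$ in $E$, and tends to $+\infty$ as $E\to-\infty$. The levels solve
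\begin{equation}\label{D}
D(e_l)=z,\qquad z=\cos2\pi a .
\end{equation}
For $-1<z<1$ they are simple zeros of $D-z$ and there are no others, so that $D'(E)/(D(E)-z)=\sum_l(E-e_l)^{-1}$. For $\mu>0$ no level is degenerate. The derivative $D'$ has only real zeros, and it is negative up to and including the top of the lowest band, which is reached at $a=1/2$. The product formula for $D'$ then gives $D''>0$ in the same range.

We begin with an exact flow equation for the levels. The density $\rho=|\psi|^2$ of a normalized eigenstate with energy $E$ is a product of two solutions of Hill's equation. It therefore obeys $\partial_x^3\rho=4(V-E)\partial_x\rho+2\rho\,\partial_xV$ with $V=-\mu\cos x$. Multiplying by $\sin nx$ and integrating, we find for $\rho_n=\langle\cos nx\rangle$
\begin{equation}\label{rec}
n(n^2-4E)\rho_n=\mu\,[(2n-1)\rho_{n-1}+(2n+1)\rho_{n+1}],\qquad \rho_0=1 .
\end{equation}
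This recursion, which does not contain $\theta$, is known from the quantum mechanical bootstrap \cite{boot}. For $\xi_n=\sqrt n\,\rho_n$, $n\ge1$, it reads $[(J-4E)\xi]_n=\mu\delta_{n1}$, where $J$ is the symmetric tridiagonal matrix with
\[
J_{nn}=n^2,\qquad J_{n,n+1}=-\mu\,\frac{2n+1}{\sqrt{n(n+1)}} .
\]
The off-diagonal part is bounded, so $J$ has discrete eigenvalues $4\epsilon_j=j^2+O(1)$. No eigenvector has a vanishing first component, so the squares $w_j$ of these components are positive and sum to one. Projecting the equation for $\xi$ on an eigenvector shows that $E\ne\epsilon_j$. We can thus solve for $\rho_1$, and the Hellmann--Feynman theorem gives, for every level and every real flux,
\begin{equation}\label{L}
\frac{\partial e_l}{\partial\mu}=-W(e_l),\qquad
W(E)=\frac\mu4\sum_j\frac{w_j}{\epsilon_j-E}.
\end{equation}
Here $w_j$ and $\epsilon_j$ depend only on $\mu$. This has the form of Loewner's equation for the growth of slits in a half-plane; the relation between Hill's equation and slit domains goes back to Ref.~\cite{MO}.

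Equations (\ref{D}) and (\ref{L}) give $D_\mu=D'W$ inside the bands, and hence for all $E$. Since $D_\mu$ has no poles,
\begin{equation}\label{crit}
D'(\epsilon_j)=0 .
\end{equation}
In particular all $\epsilon_j$ lie above the lowest band, so $W'>0$ and $W''>0$ on that band.

Next we turn to the amplitude. The partition function is a sum over winding numbers, and the Feynman--Kac formula bounds each term by its free value:
\begin{equation}\label{Z}
Z=\mathrm{Tr}\,{\rm e}^{-th}=\sum_QZ_Q\,{\rm e}^{2\pi iaQ},\qquad
{\rm e}^{-\mu t}\le\frac{Z_Q}{\sqrt{\pi/t}\;{\rm e}^{-\pi^2Q^2/t}}\le{\rm e}^{\mu t}.
\end{equation}
Since $Z_Q=Z_{-Q}$, this defines an entire function $Z(t,z)$ of $z=\cos2\pi a$. It has order zero, because $|Z|\le{\rm const}\cdot\exp[t(\im a)^2]$. It is positive for $-1\le z\le1$, where it is a trace, and for $z>1$, where all terms of the sum are positive. The substitution $\phi=x+\omega\tau$ in (\ref{U}) gives exactly
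\begin{equation}\label{UZ}
U={\rm e}^{ik\theta-\beta m\omega^2/2}\,Z(t,z_\omega),\qquad z_\omega=\cos(\theta+2\pi im\omega).
\end{equation}
Note that $\im z_\omega<0$ for $0<\theta<\pi$.

To convert (\ref{L}) into an equation for $Z$, introduce
\begin{equation}\label{Y}
Y_j(t,z)=\int_0^t du\,{\rm e}^{-\epsilon_j(t-u)}Z(u,z).
\end{equation}
For $-1<z<1$ this equals $\sum_l({\rm e}^{-te_l}-{\rm e}^{-t\epsilon_j})/(\epsilon_j-e_l)$. The terms with ${\rm e}^{-t\epsilon_j}$ sum to zero by (\ref{crit}). On the other hand $Z_\mu=t\sum_lW(e_l){\rm e}^{-te_l}$. The sums over $l$ and $j$ may be interchanged: the levels lie within $\mu$ of the numbers $(n-a)^2$ with $2a$ not an integer, so $|\epsilon_j-e_l|$ is bounded away from zero. Hence
\begin{equation}\label{flow}
\frac{\partial Z}{\partial\mu}=\frac{\mu t}{4}\sum_jw_jY_j .
\end{equation}
Both sides are entire in $z$, so this holds for all $z$. Statement (A) will follow from
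\begin{equation}\label{key}
Z\ne0\quad{\rm and}\quad \im\frac{Y_j}{Z}<0\qquad{\rm for}\quad \im z>0 .
\end{equation}

The Laplace transform of $Z$ in $t$ is $\Delta'/(\Delta-z)$ with $\Delta(\sigma)=D(-\sigma)$. We first prove (\ref{key}) with $\Delta$ replaced by a polynomial. Let $P(\sigma)$ be monic of degree $N\ge3$ with real simple zeros, and let $P'(\sigma_*)=0$. Define $Z_P(t)$ and $Y_P(t)$ by their Laplace transforms
\[
\frac{P'}{P-z}\qquad{\rm and}\qquad\frac{P'}{(\sigma-\sigma_*)(P-z)},
\]
so that $Z_P=\dot Y_P-\sigma_*Y_P$. The idea is to represent $Y_P$ as a hopping amplitude on a closed chain.

Put $R_0=P$ and $R_2=P'/[N(\sigma-\sigma_*)]$. If we add $A_1R_2$ to $P$, a zero $\sigma$ of $P$ moves by $-A_1/[N(\sigma-\sigma_*)]+O(A_1^2)$. For small $A_1>0$ every zero thus moves towards $\sigma_*$. Each interval between neighbouring zeros of $P$ then contains one zero of $P+A_1R_2$, except for the interval containing $\sigma_*$, which contains two. Call one of these two $b_0$, and write $P+A_1R_2=(\sigma-b_0)R_1$. The zeros of $R_1$ strictly interlace those of $R_0$. For such a pair Euclid's algorithm produces a Sturm sequence of monic polynomials,
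\begin{equation}\label{St}
R_l=(\sigma-b_l)R_{l+1}-A_{l+1}R_{l+2},\qquad 0\le l<N,
\end{equation}
with real $b_l$, positive $A_1,\dots,A_{N-1}$, and $R_N=1$, $R_{N+1}=0$. Its first step is the relation just constructed.

Set $A_0=0$, continue $A_l$ and $b_l$ with period $N$, and consider
\begin{equation}\label{X}
\dot X_l=A_lX_{l-1}+b_lX_l+X_{l+1},\qquad X_{l+N}=zX_l,
\end{equation}
with $X_l(0)=\delta_{l1}$ for $0\le l<N$. Take the Laplace transform, multiply the $l$th equation by $R_{l+1}$, and sum over $0\le l<N$. By (\ref{St}) only $X_0$ survives, and its transform is $R_2/(P-z)$. Therefore
\begin{equation}\label{ratio}
Y_P=NX_0,\qquad Z_P=N[(b_0-\sigma_*)X_0+X_1].
\end{equation}

Now we use the positivity of $2\times2$ determinants for nearest neighbour hopping, in the spirit of Karlin and McGregor \cite{KMc}. The quantities $M_{ln}=\im(\bar X_lX_n)$ with $0<n-l<N$ vanish at $t=0$ and satisfy
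\begin{equation}\label{M}
\dot M_{ln}=(b_l+b_n)M_{ln}+A_lM_{l-1,n}+M_{l+1,n}+A_nM_{l,n-1}+M_{l,n+1}.
\end{equation}
Since $M_{l+N,n+N}=|z|^2M_{ln}$, this is a finite linear system with non-negative off-diagonal coefficients. Its boundary terms are $M_{ll}=0$ and $M_{l,l+N}=|X_l|^2\,\im z\ge0$. Hence all $M_{ln}\ge0$, and
\[
\dot M_{0n}\ge(b_0+b_n)M_{0n}+M_{0,n+1}.
\]
The function $X_0(t)$ is analytic and not identically zero, so $M_{0N}>0$ except at isolated times. Going down from $n=N-1$ to $n=1$, we obtain $M_{0n}>0$ for all $t>0$. By (\ref{ratio}), $M_{01}>0$ means $\im(\bar Y_PZ_P)>0$, which is (\ref{key}) for $P$.

To pass to the limit, let $\zeta_l$ be the levels at $z=0$, fix $\sigma_0>-\zeta_0$, and take the partial products
\[
\Delta_N(\sigma)=\Delta(\sigma_0)\prod_{l<N}\frac{\sigma+\zeta_l}{\sigma_0+\zeta_l},
\]
which converge locally uniformly to $\Delta$. Their positive leading coefficients can be absorbed in $z$, so the preceding result applies to
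\begin{equation}\label{ZN}
Z_{\Delta_N}=\sum_{l<N}{\rm e}^{-t\zeta_l}+\frac{z}{2\pi i}\int_{\sigma_1-i\infty}^{\sigma_1+i\infty}
\frac{{\rm e}^{t\sigma}\,\Delta_N'\,d\sigma}{\Delta_N(\Delta_N-z)} .
\end{equation}
For bounded $z$ and large enough $\sigma_1$ we have $|\Delta_N|\ge|\Delta_3|\ge2|z|$ on ${\rm Re}\,\sigma\ge\sigma_1$, and $\Delta_N'/\Delta_N$ is bounded there uniformly in $N$. The integrand is thus $O(|\sigma|^{-3})$ uniformly in $N$, and the integral converges uniformly for bounded $t$ and $z$. The first term increases to an integrable function of $t$. The limit of (\ref{ZN}) has Laplace transform $\Delta'/(\Delta-z)$, so it equals $Z$ for $-1<z<1$ and hence for all $z$. By (\ref{crit}) and Hurwitz's theorem we can choose zeros $\sigma_*$ of $\Delta_N'$ tending to $-\epsilon_j$, and then $Y_{\Delta_N}\to Y_j$. A second use of Hurwitz's theorem gives $Z\ne0$ for $\im z>0$, and so $\im(Y_j/Z)\le0$ there.

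Equality at one point would force $Y_j/Z$ to be constant. But completing the square in (\ref{Z}) gives
\[
0<\frac{Z(u,\cosh2\pi s)}{Z(t,\cosh2\pi s)}\le C\,u^{-1/2}\,{\rm e}^{-(t-u)s^2},\qquad 0<u\le t,
\]
with $C$ independent of $u$ and of the real number $s$. So $Y_j/Z$ is positive for $z>1$ and tends to zero as $z\to+\infty$. This proves (\ref{key}).

We have obtained a Lee--Yang theorem for the vacuum angle: all zeros of the partition function lie on the lines ${\rm Re}\,\theta=\pi$ (mod $2\pi$). By Hadamard's theorem,
\begin{equation}\label{LY}
Z(t,z)=Z(t,0)\prod_l\Big(1+\frac z{z_l}\Big),\qquad z_l>1,
\end{equation}
which at $\mu=0$ is Jacobi's product for the theta function. Thus $U\neq0$ for $|\theta|<\pi$, and
\begin{equation}\label{Th}
\Theta=\theta+\frac1k\sum_l\arg\Big(1+\frac{z_\omega}{z_l}\Big),\qquad
\frac{\partial\Theta}{\partial\mu}=\frac{\mu t}{4k}\sum_jw_j\,\im\frac{Y_j(t,z_\omega)}{Z(t,z_\omega)} .
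\end{equation}
For $0<\theta<\pi$ the derivative is positive, by the complex conjugate of (\ref{key}).

It remains to find the two limits in (\ref{A}). At $\lambda=0$ the amplitude (\ref{U}) does not depend on $\phi_0$ and is positive for all real $\theta$, so $\Theta=0$. For $\mu\to\infty$ the lowest band lies at $-\mu+O(\sqrt\mu)$, its width tends to zero, and the gap above it is of order $\sqrt\mu$ \cite{DLMF}. Together with $e_l\ge l^2/4-\mu$ this gives $Z(t,1)/Z(t,0)\to1$. By (\ref{LY}) we then have $\sum_l1/z_l\to0$, so $\Theta\to\theta$. This completes the proof of (A).

The product (\ref{LY}) also connects $\Theta$ with the Berry phase. Since $\sum_l1/z_l\le2\ln[Z(t,1)/Z(t,0)]=O(t)$, the functions $-t^{-1}\ln Z$ stay locally bounded as $t\to\infty$ in the $z$ plane cut along $(-\infty,-1]$. They converge to $e$ on $(-1,1)$, and hence on the whole cut plane by Vitali's theorem. So $E_0(\theta)$ is analytic in the strip $|{\rm Re}\,\theta|<\pi$, and at fixed $\omega$
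\begin{equation}
\lim_{\beta\to\infty}\Theta=\theta-\frac{2\pi}{\omega}\,\im E_0(\theta+2\pi im\omega).
\end{equation}
As $\omega\to0$ this becomes $\theta'$. The same limit in (\ref{UZ}) shows that the rotating frame Lagrangian, obtained heuristically for slow motion in Ref.~\cite{A2}, is exact for uniform rotation at any speed.

Two by-products concern the Hamiltonian $h$ itself, which also describes the Cooper pair box \cite{MSS}. The function $\partial_\mu\ln Z$ is real on $(-1,1)$ and maps the upper half-plane into the lower one, so its $z$ derivative on $(-1,1)$ is negative. Hence the persistent current $-\beta^{-1}\partial_\theta\ln Z$, $0<\theta<\pi$, decreases strictly with $\lambda$ at every temperature. Also, (\ref{L}) gives $\partial_\mu\ln|\partial_ae_l|=-W'(e_l)<0$ inside every band. For the cosine potential this strengthens the bound of Ref.~\cite{GV} to strict monotonicity.

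We now prove (B). The main step is to show that the Jacobian never vanishes. Let $K=\langle p^2\rangle$ in the ground state. From $e=K-2a\nu+a^2+\mu e_\mu$ and (\ref{ad}) we get $K_a=2\mu\nu_\mu+2a\chi$. Second order perturbation theory gives
\begin{equation}\label{chi}
\chi=4\sum_{l\ge1}\frac{|\langle l|p|0\rangle|^2}{e_l-e}>0,
\end{equation}
so $\nu$ can be used in place of $a$ at fixed $\mu$. Then
\begin{equation}\label{Jac}
\frac{\partial(\nu,y)}{\partial(a,\mu)}
=\frac12\big(\chi^2+\mu\chi\chi_\mu-\mu\nu_\mu\chi_a\big)
=\frac{\chi^2}{4}\,\partial_a\Big(\frac{K_a}{\chi}\Big)
=\frac{\chi}{4}\Big(K_{aa}-\frac{\chi_a}{\chi}K_a\Big).
\end{equation}
In other words, we must show that $\langle p^2\rangle$ has a positive second derivative as a function of $\langle p\rangle$.

In the momentum basis $h$ has diagonal elements $(n-a)^2$ and nearest neighbour elements $-\mu/2$. The components $c_n$ of the normalized ground state are therefore positive, and the vector $c$ is analytic in $a$ with values in the domain of $p^2$. Put $r_n=\partial_ac_n/c_n$ and $q_n=\partial_a^2c_n/c_n$. Differentiating $(h-e)c=0$ once and twice gives
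\begin{equation}\label{rq}
[(h-e)(cr)]_n=2(n-\nu)c_n,\qquad
[(h-e)(cq)]_n=[4(n-\nu)r_n-2\chi]\,c_n ,
\end{equation}
where products of sequences are taken term by term. Whenever $(h-e)(cf)=cS$ with $cf$ in the domain of $h$, multiplication by $c$ and summation give
\begin{equation}\label{sum}
\frac\mu2\,c_nc_{n+1}(f_{n+1}-f_n)=-\sum_{l\le n}c_l^2S_l=\sum_{l>n}c_l^2S_l .
\end{equation}
For $f=r$ we have $S_n=2(n-\nu)$, and (\ref{sum}) shows that $r_n$ increases strictly with $n$.

Next take $f=q-\gamma r$ with any real $\gamma$. Then
\[
S_n=(n-\nu)(4r_n-2\gamma)-2\chi
\]
is a product of two increasing factors minus a positive constant. The product increases with $n$ where both factors are positive, decreases where both are negative, and is non-positive elsewhere. So the integers with $S_n<0$ form an interval. If the partial sum $\sum_{l\le n}c_l^2S_l$ is negative, this interval has already begun. The sum then decreases until the interval ends, and afterwards increases to its limit zero, so it never becomes positive again.

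By (\ref{sum}), once the slope $(q_{n+1}-q_n)/(r_{n+1}-r_n)$ exceeds $\gamma$, it never falls below $\gamma$ at larger $n$. As $\gamma$ is arbitrary, the slopes are non-decreasing. Thus $q_n$ is a convex function of $r_n$, and $q_n+r_n^2-\gamma r_n$ is a strictly convex one.

Now choose $\gamma=\chi_a/\chi$ and consider
\[
d_n=(\partial_a^2-\gamma\,\partial_a)c_n^2=2c_n^2\,(q_n+r_n^2-\gamma r_n).
\]
By strict convexity $d_n$ has at most two zeros, and the integers with $d_n<0$ form an interval. We have $\sum d_n=0$ and $\sum nd_n=\chi_a-\gamma\chi=0$. These two conditions exclude a constant sign and a single change of sign, so the interval is non-empty and finite, say $n_1\le n\le n_2$. Therefore
\begin{equation}
K_{aa}-\frac{\chi_a}{\chi}K_a=\sum_nn^2d_n
=\sum_n\Big(n-n_1+\frac12\Big)\Big(n-n_2-\frac12\Big)d_n>0,
\end{equation}
since no term of the last sum is negative and at most two vanish. The Jacobian is positive everywhere.

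For each $\mu$ the function $\nu(a)$ is an increasing bijection of the real line, because $\chi>0$ and $\nu(a+1)=\nu(a)+1$. At fixed $\nu$ the derivative of $y$ with respect to $\mu$ is the Jacobian divided by $\chi$, which is positive. The map in (B) is thus one-to-one, and its image is determined by the limits of $y$ at fixed $\nu$.

For large $\mu$ we use Bogoliubov's inequality. Apply the Schwarz inequality to $\langle[p,\sin x]\rangle=-i\langle\cos x\rangle$, using (\ref{chi}) and the sum rule $\sum_l(e_l-e)|\langle l|\sin x|0\rangle|^2=\langle\cos^2x\rangle\le1$. The result is
\begin{equation}\label{Bog}
\chi\ge\langle\cos x\rangle^2 .
\end{equation}
The trial function $1+{\rm e}^{ix}$ gives $\mu\langle\cos x\rangle\ge-e\ge(\mu-1)/2$ for $0\le a\le1$. Hence $y\to\infty$ uniformly in $a$.

For small $\mu$ and fixed $|a|<1/2$, ordinary perturbation theory gives
\begin{equation}\label{pt}
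e=a^2-\frac{\mu^2}{2(1-4a^2)}+O(\mu^4),\qquad
\nu=\frac{2a\mu^2}{(1-4a^2)^2}+O(\mu^4),\qquad y=O(\mu^3).
\end{equation}
To keep $\nu$ inside $(0,1)$ we put $a=(1+\mu\kappa)/2$ instead. The states $n=0,1$ then form the familiar two-level system \cite{MSS}, and
\[
e=\frac14-\frac\mu2\sqrt{1+\kappa^2}+O(\mu^2).
\]
The degeneracy is lifted at first order, so the remainder is analytic in $\kappa$ and $\mu$ and may be differentiated. Locally uniformly in $\kappa$ we find
\begin{equation}\label{two}
\nu=\frac12+\frac{\kappa}{2\sqrt{1+\kappa^2}}+O(\mu),\qquad
y=\frac{\partial\nu}{\partial\kappa}=\frac{1}{2(1+\kappa^2)^{3/2}}+O(\mu).
\end{equation}
Eliminating $\kappa$ gives the boundary of (\ref{arc}) for $0<\nu<1$, and (\ref{pt}) at $a=0$ gives it for integer $\nu$. The same formulas give the end points of the trajectories. On the arc itself $B_\nu$ tends to $2\nu(1-\nu)(1-2\nu)$, so a small deviation of $\theta'$ from $\pi$ grows there as $1/\lambda$.

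Finally we determine the signs in (\ref{RG}). By (\ref{L}),
\[
B_\nu=\mu\nu_\mu=\frac\mu2W'(e)\,e_a .
\]
By (\ref{D}), $e_a$ has the sign of $\sin\theta$. This is also the sign of $\sin\theta'$, because $\nu(a)$ is increasing and fixes the integers and half-integers. Similarly
\begin{equation}\label{ymu}
2y_\mu=\chi+\frac\mu2\big(W'e_{aa}+W''e_a^2\big)
=1+\frac{e_{aa}}2\,(\mu W'-1)+\frac\mu2W''e_a^2 .
\end{equation}
The first form is positive if $e_{aa}\ge0$. The second is positive if $e_{aa}<0$ and $\mu W'\le1$. In the remaining case we compare with the top of the band. Differentiating (\ref{D}) twice and using $D'<0<D''$, we get
\[
-e_{aa}=\frac{-4\pi^2\cos2\pi a-D''e_a^2}{|D'(e)|}\le\frac{4\pi^2}{|D'(e)|}\le-e_{aa}\big|_{a=1/2}.
\]
Also $W'(e)$ is largest at $a=1/2$, where $e_a=0$. So in this case (\ref{ymu}) is at least its value at $a=1/2$. There $\nu_\mu=0$, and the positive Jacobian (\ref{Jac}) equals $\chi y_\mu$. Hence $B_y=\mu y_\mu>0$ everywhere, which completes the proof of (B).

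The proof used the fact that the potential couples only neighbouring momenta, and some such condition is necessary. Replace $\cos x$ by $\cos x+\eta\cos2x$ with $0<\eta<1/4$, which is still a symmetric single well. The off-diagonal elements of $h$ remain non-positive, so the ground state is non-degenerate, and at $a=1/2$ symmetry gives $\nu=1/2$ for all $\mu$. After the flux is gauged away, the two lowest states arise from $\cos(x/2)$ and $\sin(x/2)$. Their energies are
\[
\frac14\mp\frac\mu2-\frac{\mu^2}{8}(1\pm\eta)^2-\frac{\mu^2\eta^2}{24}+O(\mu^3).
\]
In (\ref{chi}) we have $|\langle1|p|0\rangle|^2=1/4+O(\mu^2)$, and the other terms add up to $O(\mu^2)$. Hence
\begin{equation}
y=\frac12-\frac{\eta\mu}{4}+O(\mu^2).
\end{equation}
At large $\mu$ the state concentrates at $x=0$, and (\ref{Bog}) again gives $y\to\infty$. The trajectory $\theta'=\pi$ therefore overshoots the fixed point and comes back to it, passing through the same points in both directions. No equations of the form (\ref{RG}) can describe this, however small $\eta$ is.

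To summarize, coarse graining by a Gaussian measurement reduces the observed flux monotonically to zero, at any temperature and any speed of uniform rotation. At zero temperature the two leading couplings of the effective action form a closed RG system at all scales, with the QHE-like diagram bounded by the arc (\ref{arc}). The last example shows that the right behaviour at weak and strong coupling does not by itself imply two-parameter scaling in between. Our arguments rely on Hill's equation, and we make no claim about the ring with friction or about QCD.

\end{document}
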